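\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cF}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\newcommand{\mdt}[1]{\equiv #1~(\mathrm{mod}~3)}
\newcommand{\stm}{\setminus}
\newcommand{\ph}{\varphi}

\title{Ramsey-nice families by double counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A family of graphs $\cF$ is \emph{$k$-nice} if, whenever $k$ colors force a
monochromatic member of $\cF$ in $K_n$, they force one in every graph of
chromatic number $n$. Aharoni, Alon, Amir, Haxell, Hefetz, Jiang, Kronenberg
and Naor proved that every family of two connected graphs with three edges is
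$k$-nice for all but finitely many $k$. Their proof depends on a probabilistic
theorem of Reed, namely the Borodin--Kostochka conjecture for large maximum
degree.

We give an elementary proof, in which a short double counting argument takes
the place of Reed's theorem. It also lowers the threshold in the hardest case
from $5\cdot 10^{13}$ to $50$.
\end{abstract}

\section{Introduction}

For a family of graphs $\cF$, the \emph{Ramsey number} $R_k(\cF)$ is the least
$n$ such that, however the edges of $K_n$ are colored with $k$ colors, some
color class contains a member of $\cF$. The family is \emph{$k$-nice} if the
same conclusion holds for every graph of chromatic number $R_k(\cF)$.
Following work of Bialostocki and Gy\'arf\'as~\cite{BG} on matchings and of
Garrison~\cite{Gar} on stars and short paths, Aharoni et al.~\cite{Nice} asked
whether every finite family containing a forest is $k$-nice for all large $k$.
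Their main theorem settles this for pairs chosen from the triangle $K_3$, the
three-edge path $P_4$ and the three-edge star $S_3$. We keep their notation,
\[
\cF_4=\{K_3,P_4\},\qquad \cF_5=\{K_3,S_3\},\qquad \cF_6=\{P_4,S_3\}.
\]

\begin{definition}
Let $\cA$ be the union of the following sets of positive integers:
\begin{itemize}
\item $\cA_0=\{k\mid k\mdt{0}\}\stm\{3,6,18,21,24,30,33,39,42,51,66\}$;
\item $\cA_1=\{k\mid k\mdt{1}\}$;
\item $\cA_2=\{k\ge 50\mid k\mdt{2}\}\cup\{2\}$.
\end{itemize}
\end{definition}

\begin{theorem}\label{thm:main}
The following hold.
\begin{enumerate}[$(1)$]
\item $\cF_4$ is $k$-nice for all $k\ge1$;
\item $\cF_5$ is $k$-nice if and only if $k\ge2$;
\item $\cF_6$ is $k$-nice whenever $k\in\cA$.
\end{enumerate}
\end{theorem}

In~\cite{Nice} the number $50$ in the definition of $\cA_2$ is replaced by an
unspecified constant $\Delta_0$, for which the bound available there is
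$5\cdot10^{13}$. The two statements are otherwise identical.

The difficulty lies in part~(3), which is a statement about \emph{triangle
factors}, that is, graphs all of whose components are triangles. It comes down
to the following bound.

\begin{theorem}\label{thm:union}
If $k\ge50$ and $k\mdt{2}$, then every union of $k$ graphs whose components
have at most three vertices is $(2k-1)$-colorable.
\end{theorem}

Such a union has maximum degree at most $2k$, and it is easily seen to contain
no $K_{2k}$. The bound is therefore a case of the conjecture of Borodin and
Kostochka~\cite{BK} that $\chi\le\max\{\omega,\Delta-1\}$ whenever
$\Delta\ge9$. In~\cite{Nice} it is obtained for large $k$ by quoting either
Reed's proof of the conjecture for $\Delta\ge10^{14}$~\cite{Reed} or a more
general theorem of Molloy and Reed~\cite{MR}. Reed's threshold has since been
lowered to $5.3\cdot10^6$ by Liu, Sun, Wang and Zeng~\cite{LSWZ}, and to $750$
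in a computer-assisted proof of Chen~\cite{Chen}, which allows
$\Delta_0=375$. These proofs all combine a structural decomposition, a random
partial coloring and the Local Lemma.

We need none of these tools. Instead we find a clique which is one vertex
smaller than the conjecture predicts, but which comes with a coloring.

\begin{theorem}\label{thm:clique}
Let $q\ge96$ and let $G$ be a graph with $\Delta(G)\le q+1$ which is not
$q$-colorable, but becomes so after the deletion of some vertex. Then there
are a vertex $v$ and a proper $q$-coloring of $G-v$ such that the neighbors of
$v$ whose colors appear only once on $N(v)$ form a clique.
\end{theorem}

In a smallest counterexample to Theorem~\ref{thm:union}, this clique can be
deleted and the broken triangles around it reassembled into new ones, in such
a way that every coloring of the smaller graph extends to the clique.

The closest relative of Theorem~\ref{thm:clique} is the theorem of Cranston
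and Rabern~\cite{CR} that $\chi\ge\Delta\ge13$ implies $\omega\ge\Delta-3$.
Like them, and like Mozhan~\cite{Moz} before them, we move a single uncolored
vertex around within a few color classes. They start from an extremal coloring
and follow a carefully chosen sequence of moves. We count all colorings at
once, and apply Gallai's description~\cite{Gal} of the low-degree vertices of
a critical graph to each set of six color classes.

Theorems~\ref{thm:clique} and~\ref{thm:union} are proved in
Sections~\ref{sec:clique} and~\ref{sec:factors}. Section~\ref{sec:nice}
contains the remaining, short, cases of Theorem~\ref{thm:main}. There we
follow~\cite{Nice} and use the same classical designs for the lower bounds.

\section{Preliminaries and notation}

Graphs are finite and simple, and vertex colorings are proper. We write
$N_H(v)$ and $d_H(v)$ for the neighborhood and the degree of $v$ in $H$, and
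$[q]$ for $\{1,\ldots,q\}$. A \emph{block} of a graph is a maximal connected
subgraph with no cut vertex of its own, and $|B|$ is the number of vertices of
$B$. The blocks of a connected graph $C$ satisfy $\sum_B(|B|-1)=|C|-1$.

Apart from Hall's marriage theorem, the only result used in
Sections~\ref{sec:clique} and~\ref{sec:factors} is the list version of Brooks'
theorem. See~\cite{Beyond} for a short proof.

\begin{theorem}[Borodin~\cite{Bor}; Erd\H{o}s, Rubin and Taylor~\cite{ERT}]
\label{thm:list}
Suppose that each vertex $v$ of a connected graph $C$ has a list of at least
$d_C(v)$ colors. If $C$ cannot be colored from these lists, then every block
of $C$ is a complete graph or an odd cycle.
\end{theorem}

In Section~\ref{sec:nice} we also use Brooks' theorem itself (a connected
graph of maximum degree at most $D\ge3$ is $D$-colorable unless it is
$K_{D+1}$), K\"onig's theorem (a bipartite multigraph of maximum degree at
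most $D$ has a proper edge coloring with $D$ colors), and three constructions.

\begin{theorem}\label{thm:designs}
Let $k$ be a positive integer.
\begin{enumerate}[$(a)$]
\item \emph{(Walecki, see~\cite{Als})} $K_{2k+1}$ decomposes into $k$ Hamilton
cycles.
\item \emph{(Ray-Chaudhuri and Wilson~\cite{RCW})} If $k\in\cA_1$, then
$K_{2k+1}$ decomposes into $k$ triangle factors.
\item \emph{(Assaf, Mendelsohn and Stinson~\cite{AMS})} If $k\in\cA_0$, then
$K_{2k}$ is a union of $k$ triangle factors.
\end{enumerate}
\end{theorem}

\section{Large cliques in critical graphs}\label{sec:clique}

This section is devoted to Theorem~\ref{thm:clique}, and $G$ and $q$ are as in
its statement.

A \emph{state} is a coloring $\ph$ of $G-v$ with colors from $[q]$, for some
vertex $v$, which we call the \emph{root} of $\ph$. Since $\ph$ does not
extend to $G$, all $q$ colors appear on $N(v)$. As $d(v)\le q+1$, each of them
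appears exactly once, except possibly for one \emph{repeated color}, which
appears twice. Let $U(\ph)$ be the set of neighbors of $v$ whose color is not
repeated, so that $|U(\ph)|\ge q-1$.

For $u\in U(\ph)$ we can \emph{move the root to $u$} by giving $v$ the color
of $u$ and uncoloring $u$. The result is a state, denoted by $\ph^u$. Moves
are reversible: $v\in U(\ph^u)$ and $(\ph^u)^v=\ph$.

We begin with a recoloring of a kind familiar from work on the
Borodin--Kostochka conjecture (compare~\cite{CR}).

\begin{claim}\label{cl:diamond}
Let $x,y\in U(\ph)$ be distinct and non-adjacent, and let $w\in U(\ph)$ be
adjacent to both. Then $\ph(w)$ is the repeated color of $\ph^x$ or of
$\ph^y$. In particular, $x$ and $y$ have at most two common neighbors in
$U(\ph)$.
\end{claim}

\begin{proof}
Otherwise $w$ is the only neighbor of $x$, and the only neighbor of $y$, with
color $\ph(w)$. Since $\ph^w$ has at most one repeated color, we may assume by
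symmetry that $x$ is the only neighbor of $w$ with color $\ph(x)$. Give $x$
and $y$ the color $\ph(w)$, give $w$ the color $\ph(x)$, and give the root the
color $\ph(y)$. This is a $q$-coloring of $G$, a contradiction.
\end{proof}

Suppose from now on that Theorem~\ref{thm:clique} fails for $G$, so that no
set $U(\ph)$ is a clique. We count \emph{pairs} $(\ph,T)$, where $\ph$ is a
state and $T\subseteq[q]$ is a set of six colors. Put
\[
Y(\ph,T)=\{u\in U(\ph)\mid \ph(u)\in T\}.
\]
This set has five vertices if $T$ contains a repeated color of $\ph$, and six
otherwise.

\begin{definition}
A pair $(\ph,T)$ is
\begin{itemize}
\item \emph{low} if $Y(\ph,T)$ has six vertices and is not a clique;
\item \emph{neat} if $Y(\ph,T)$ has five vertices and is a clique;
\item \emph{rough} if $Y(\ph,T)$ has five vertices and is not a clique.
\end{itemize}
Let $a$, $b$ and $c$ be the numbers of low, neat and rough pairs,
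respectively.
\end{definition}

The idea is that the roots of low pairs form tree-like graphs, whose branches
can end only at the roots of neat or rough pairs, and there are too few of
these. We first bound their number.

\begin{claim}\label{cl:count}
If $(\ph,T)$ is low, then $Y(\ph,T)$ contains at most one $5$-clique.
Moreover, $a>0$, $b\le a$ and $c\le a/15$.
\end{claim}

\begin{proof}
If a non-clique on six vertices contains two $5$-cliques, then its two
non-adjacent vertices have four common neighbors in it. By
Claim~\ref{cl:diamond} this does not happen inside $U(\ph)$.

We prove the inequalities for each state $\ph$ separately; write $U=U(\ph)$.
The map $T\mapsto Y(\ph,T)$ is injective, and every $6$-subset of $U$ is in
its image. So the low pairs correspond to the $6$-subsets of $U$ which are not
cliques, and there is at least one.

Every $5$-clique in $U$ lies in such a $6$-subset. Otherwise each of its
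vertices would be adjacent to all other vertices of $U$, and two non-adjacent
vertices of $U$ would have five common neighbors in $U$. Together with the
first assertion, this gives $b\le a$.

Finally, a $5$-subset of $U$ which is not a clique lies in at least
$q-6\ge90$ such $6$-subsets, and each of these has six $5$-subsets. Hence
$90c\le6a$.
\end{proof}

Next we describe the tree-like structure. Put two pairs in the same
\emph{class} if they have the same set $T$, and each color outside $T$ is used
on the same vertices in both. For a given class, let $H$ be the graph obtained
from $G$ by deleting the vertices with colors outside $T$. The pairs of the
class with root $v$ correspond to the colorings of $H-v$ with colors from $T$;
let $n(v)$ be their number. Define
\[
L=\{v\in V(H)\mid n(v)>0,\ d_H(v)=6,\ N_H(v)\text{ is not a clique}\}.
\]
A pair $(\ph,T)$ of the class is low exactly when its root $v$ lies in $L$.
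In that case $Y(\ph,T)=N_H(v)$, so the root can be moved to any of its
neighbors in $H$, and the new pair is in the same class.

\begin{claim}\label{cl:forest}
In every class the following hold.
\begin{enumerate}[$(a)$]
\item The function $n$ is constant on each component of $H[L]$.
\item Every block of $H[L]$ is a complete graph or an odd cycle.
\item If $(\ph,T)$ is low with root $v$, and $u\in N_H(v)\stm L$, then
$(\ph^u,T)$ is neat or rough.
\end{enumerate}
\end{claim}

\begin{proof}
For adjacent $u,v\in L$, the move $\ph\mapsto\ph^u$ is a bijection from the
pairs of the class with root $v$ to those with root $u$. This proves~$(a)$.

For~$(b)$, let $C$ be a component of $H[L]$. Take a pair of the class with
root in $C$, and uncolor all of $C$. Each $u\in C$ has $6-d_C(u)$ colored
neighbors in $H$, so at least $d_C(u)$ colors of $T$ are available for it. As
$G$ is not $q$-colorable, Theorem~\ref{thm:list} applies.

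If~$(c)$ failed, then $u$ and its six neighbors in $H$ would form a $7$-clique
containing $v$, and $N_H(v)$ would be a clique.
\end{proof}

Give every low pair with root $v$ the \emph{weight}
\[
g(v)=\sum_{B\ni v}\Bigl(1-\frac1{|B|}\Bigr),
\]
where $B$ runs over the blocks containing $v$ in the graph $H[L]$ of its
class. On each component $C$ of $H[L]$ we have
$\sum_{v\in C}g(v)=\sum_B(|B|-1)<|C|$. By Claim~\ref{cl:forest}$(a)$, the
total weight of the low pairs is therefore less than $a$.

Now let each neat or rough pair $(\ph,T)$ send additional weight to the low
pairs $(\ph^u,T)$ with $u\in Y(\ph,T)\cap L$, if there are any. A neat pair
divides $1/6$ equally among them, and a rough pair sends $1/2$ to each of
them. By Claim~\ref{cl:count}, the total weight of the low pairs is now less
than
\[
a+\frac b6+\frac{5c}2\le a+\frac a6+\frac a6=\frac{4a}3 .
\]
The next claim contradicts this, and so completes the proof of
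Theorem~\ref{thm:clique}.

\begin{claim}
Every low pair ends up with weight at least $4/3$.
\end{claim}

\begin{proof}
Let $(\ph,T)$ be a low pair with root $v$. Call a vertex $u\in N_H(v)\stm L$
neat or rough according to the type of $(\ph^u,T)$. Since moves are
reversible, $(\ph,T)$ receives weight from each of these pairs.

Suppose first that no neighbor of $v$ is neat. Divide the six edges of $H$ at
$v$ into groups: the edges in a common block of $H[L]$ form a group, and each
edge to a rough vertex is a group by itself. A group of $i$ edges contributes
at least $i/(i+1)$. There are at least two groups, since a block containing
all six edges would be complete, whereas $N_H(v)$ is not a clique. Three or
more groups give at least $3/2$, and two groups give at least $1/2+5/6=4/3$.

Suppose now that $v$ has a neat neighbor $y$. Then $Q=Y(\ph^y,T)\cup\{y\}$ is
a $6$-clique in $H$ containing $v$. By Claim~\ref{cl:count}, every neat
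neighbor of $v$ gives the same clique $Q$. Let $\ell=|Q\cap L|\ge1$. Each
vertex of $Q\stm L$, whether neat or rough, contributes at least $1/(6\ell)$.
If $\ell\ge2$, then the block containing $Q\cap L$ contributes at least
$1-1/\ell$. For every $\ell$, these contributions add up to at least
\[
\frac{6-\ell}{6\ell}+1-\frac1\ell=\frac56 .
\]
Let $z$ be the unique neighbor of $v$ in $H-Q$. If $z\notin L$, then $z$ is
rough and supplies the missing $1/2$. If $z\in L$, then the block $B$
containing the edge $vz$ supplies it, unless $B$ was already counted. It thus
remains to rule out that $B$ contains a vertex $w\in Q\stm\{v\}$.

Assume that it does. The colors on $Q\stm\{v\}$ are those of
$T\stm\{\ph(z)\}$. Hence the repeated color of $\ph^y$ is $\ph(z)$, and both
neighbors of $y$ in $H-Q$ have this color. So does the only neighbor of $w$ in
$H-Q$, because all colors appear on $N(w)$ in $\ph^w$. There are two
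possibilities for $B$.

\smallskip
\emph{The block $B$ is complete.} Then $z$ is adjacent to $w$. As $z\in L$, no
color of $T$ is repeated in $\ph^z$. The color $\ph(w)$ is not repeated in
$\ph^y$ either, so $z$ is adjacent to $y$ by Claim~\ref{cl:diamond}. Since
$N_H(v)$ is not a clique, $z$ has a non-neighbor $x\in Q\stm\{v\}$. Both $w$
and $y$ are common neighbors of $x$ and $z$, so by Claim~\ref{cl:diamond} both
$\ph(w)$ and $\ph(y)$ are repeated in $\ph^x$. This is impossible.

\smallskip
\emph{The block $B$ is a cycle of length at least five.} This cycle is induced
in $G$. Write it as $v,v_1,v_2,v_3,\ldots,z$, where $v_1=w$. We can move the
root from $v$ to $v_2$ along either side of the cycle. Going through $v_1$
leaves the colors $\ph(v_2),\ph(v_3)$ on $v_1,v_3$, and going through $z$
leaves the colors $\ph(v_1),\ph(v_2)$ on them. The other neighbors of $v_2$
keep their colors, and in both cases each color of $T$ appears exactly once on
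$N(v_2)$. Therefore $\ph(w)=\ph(v_3)$.

The same holds for every pair of the class with root $v$. But all neighbors of
$w$ and $y$ in $H-Q$ have color $\ph(z)$, so exchanging the colors of $w$ and
$y$ yields another such pair. The exchange alters the color of $w$ and, as
$y\notin L$, not that of $v_3$. This is a contradiction.
\end{proof}

\section{Coloring unions of triangle factors}\label{sec:factors}

By a \emph{$k$-system} we mean $k$ partitions of a finite set into
\emph{cells} of size at most three. Cells of different partitions are regarded
as distinct. In the \emph{graph} of the system, two vertices are adjacent if
some cell contains both. This graph has maximum degree at most $2k$, and every
union of $k$ graphs whose components have at most three vertices is a subgraph
of such a graph.

Throughout this section $k\mdt{2}$ and $q=2k-1$, so that $q$ is divisible by
three. Let $G$ be the graph of a $k$-system which is not $q$-colorable and,
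subject to this, has as few vertices as possible. Deleting a vertex leaves the
graph of a $k$-system, so $G-v$ is $q$-colorable for every $v$. The first of
our two claims is an edge count from~\cite{Nice}.

\begin{claim}\label{cl:noclique}
$G$ has no clique on $q+1$ vertices.
\end{claim}

\begin{proof}
Suppose that $K$ is one. Since $|K|=2k\mdt{1}$, each partition covers at most
$2k-1$ edges of $K$, with equality only if it splits $K$ into triples and one
singleton. As $K$ has $k(2k-1)$ edges, equality holds for every partition. But
a vertex which is such a singleton has at most $2k-2$ neighbors in $K$.
\end{proof}

For the second claim we delete a large clique and add edges among its
neighbors. This is a standard device for minimal counterexamples to the
Borodin--Kostochka conjecture (see~\cite{Reed,Chen}). Here divisibility by
three lets us do it without leaving the class of $k$-systems.

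\begin{claim}\label{cl:reduce}
If $K$ is a clique on $q$ vertices in $G$, then no vertex of $K$ has two
non-adjacent neighbors outside $K$.
\end{claim}

\begin{proof}
Call a cell $X$ \emph{thin} if $|X\cap K|=1$ and \emph{thick} if
$|X\cap K|=2$, and call $X\stm K$ its \emph{trace}. The $k$ cells containing a
vertex $u\in K$ must cover the other $2k-2$ vertices of $K$. Hence either $u$
lies in one thin cell and in $k-1$ triples inside $K$, or $u$ lies in no thin
cell and in at most two thick ones. Assume that some vertex of $K$ has two
non-adjacent neighbors outside $K$. It must be of the second kind, so there
are at least two thick cells.

Since $|K|$ is divisible by three, in each partition the numbers of thin and
thick cells are congruent modulo three. Within each partition, match as many
thick cells as possible to distinct thin cells, and divide the remaining thick
cells into groups of three. Delete $K$, and merge the traces of each matched
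pair, and of each group of three, into a single cell. The new cells have at
most three vertices, so we obtain a $k$-system whose graph contains $G-K$. By
minimality, this graph has a $q$-coloring. We show that it extends to $K$.

Say that $u\in K$ \emph{sees} the colors of its neighbors outside $K$. Each
vertex sees at most two colors, so at least $q-2$ are available for it. By
Hall's theorem the coloring extends, unless one color is seen by all $q$
vertices of $K$, or two colors are both seen by the same $q-1$ vertices.

Suppose that all vertices of $K$ see a color $\alpha$. Then $\alpha$ appears
on the trace of every thin cell, and hence on the trace of no matched thick
cell. It therefore appears on at most one third of the thick cells. Let
$s\ge1$ be the number of vertices of $K$ lying in no thin cell. There are at
most $s$ thick cells, since each contains two of these vertices and each of
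these vertices lies in at most two. So at most $2s/3$ of these $s$ vertices
see $\alpha$, a contradiction.

Suppose that all vertices of $K\stm\{u\}$ see two colors $\alpha$ and $\beta$.
Each of these vertices has exactly two neighbors outside $K$, colored $\alpha$
and $\beta$. Every thick cell contains such a vertex, so its trace is a single
vertex of color $\alpha$ or $\beta$. Three such traces cannot have been
merged, so every thick cell is matched. A thin cell not containing $u$ has
both colors on its trace, and so is unmatched. As $u$ lies in at most one thin
cell, there is at most one thick cell, again a contradiction.

Thus $G$ is $q$-colorable, contrary to its choice.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:union}]
If the theorem fails for $k$, then a graph $G$ as above exists, with $q\ge99$
and $\Delta(G)\le q+1$. Theorem~\ref{thm:clique} gives a state $\ph$ with root
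$v$ for which $K=U(\ph)\cup\{v\}$ is a clique. If $\ph$ has no repeated color,
then $|K|=q+1$, contrary to Claim~\ref{cl:noclique}. Otherwise $|K|=q$, and
$v$ has two neighbors outside $K$ of the same color. These are non-adjacent,
contrary to Claim~\ref{cl:reduce}.
\end{proof}

\section{Niceness of the three families}\label{sec:nice}

Given $\cF$ and $k$, call a graph \emph{admissible} if its edges can be
colored with $k$ colors so that no color class contains a member of $\cF$.

\begin{observation}\label{obs:nice}
If $K_m$ is admissible and every admissible graph is $m$-colorable, then
$R_k(\cF)=m+1$ and $\cF$ is $k$-nice.
\end{observation}

We prove Theorem~\ref{thm:main} by exhibiting such an $m$ for each family. The
constructions and degree counts are those of~\cite{Nice}. For $\cF_4$,
orienting the edges allows us to treat all $k$ together.

\begin{claim}
$\cF_6$ is $k$-nice for all $k\in\cA$. One can take $m=2k+1$, $2k$ and $2k-1$
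for $k$ in $\cA_1$, $\cA_0$ and $\cA_2$, respectively.
\end{claim}

\begin{proof}
A graph contains neither $P_4$ nor $S_3$ exactly when its components have at
most three vertices. So the admissible graphs are the subgraphs of graphs of
$k$-systems. The graph $K_m$ is admissible by Theorem~\ref{thm:designs}$(b)$
if $k\in\cA_1$, by Theorem~\ref{thm:designs}$(c)$ if $k\in\cA_0$, and by
Theorem~\ref{thm:designs}$(b)$ applied to $k-1$ if $k\in\cA_2$.

Let $G$ be the graph of a $k$-system. Since $\Delta(G)\le2k$, we have
$\chi(G)\le2k+1$, which settles $k\in\cA_1$. A component isomorphic to
$K_{2k+1}$ must be split into triples by every partition, which is impossible
for $k\in\cA_0$. In that case $\chi(G)\le2k$ by Brooks' theorem. For $k=2$,
regard each vertex of $G$ as an edge joining the two cells that contain it.
This gives a bipartite multigraph of maximum degree at most three, so
$\chi(G)\le3$ by K\"onig's theorem. The remaining $k\in\cA_2$ are covered by
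Theorem~\ref{thm:union}.
\end{proof}

\begin{claim}
$\cF_5$ is $k$-nice for all $k\ge2$, with $m=2k+1$, and it is not $1$-nice.
\end{claim}

\begin{proof}
With no monochromatic $S_3$, an admissible graph has maximum degree at most
$2k$ and is $(2k+1)$-colorable. For $k\ge2$ the Hamilton cycles of
Theorem~\ref{thm:designs}$(a)$ are not triangles, so $K_{2k+1}$ is admissible.
For $k=1$ we have $R_1(\cF_5)=3$, while $C_5$ is admissible and has chromatic
number three.
\end{proof}

\begin{claim}
$\cF_4$ is $k$-nice for all $k\ge1$, with $m=\max\{k+1,2k-2\}$.
\end{claim}

\begin{proof}
The graphs containing neither $K_3$ nor $P_4$ are the star forests. The graph
$K_{k+1}$ is a union of $k$ stars. For $k\ge3$, take $\mathbb Z_{2k-2}$ as the
vertex set of $K_{2k-2}$. For $1\le d\le k-2$, color the edge $\{x,x+d\}$ by
the residue of $x$ modulo $k-1$, and use the last color on the remaining
perfect matching. Each of the first $k-1$ color classes consists of two
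disjoint stars. Hence $K_m$ is admissible for every $k$.

Suppose that $G$ is a minimal admissible graph which is not $m$-colorable, so
that all its degrees are at least $m$. Orient each star of each color class
away from its center, choosing either end as the center of a single edge. A
vertex then has at most one incoming edge of each color. Since $m>k$, every
vertex $v$ meets two edges of some color $i(v)$, and so has no incoming edge
of that color. All in-degrees are thus at most $k-1$. Their average is at
least $m/2\ge k-1$, so $i(v)$ is the only color missing from the edges
entering $v$. If an edge of color $i$ is directed from $u$ to $v$, it follows
that $i(u)=i\ne i(v)$. Therefore $v\mapsto i(v)$ is a $k$-coloring of $G$, a
contradiction.
\end{proof}

\section{Concluding remarks and open problems}

Theorem~\ref{thm:clique} makes no use of triangle factors. Applying it with
$q=\Delta-1$ to a minimal subgraph which is not $q$-colorable shows that
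$\chi\ge\Delta\ge97$ implies $\omega\ge\Delta-1$. It does not give the
Borodin--Kostochka bound $\omega\ge\Delta$ for general graphs, because
Claim~\ref{cl:reduce} relies on the partitions.

Theorem~\ref{thm:main} says nothing about $\cF_6$ for the eleven multiples of
three excluded from $\cA_0$, or for $k\in\{5,8,\ldots,47\}$. The hypothesis
$q\ge96$ was used only to bound the number of rough pairs, and we have not
tried to optimize the weight that these pairs send. Since
Claims~\ref{cl:noclique} and~\ref{cl:reduce} hold for every $k\mdt{2}$, a
positive answer to the following question would settle this residue class
completely.

\begin{question}
Does Theorem~\ref{thm:clique} hold for every $q\ge9$?
\end{question}

\begin{thebibliography}{99}

\bibitem{Nice}
R.~Aharoni, N.~Alon, M.~Amir, P.~Haxell, D.~Hefetz, Z.~Jiang, G.~Kronenberg
and A.~Naor, Ramsey-nice families of graphs, \emph{European J. Combin.} 72
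(2018), 29--44; arXiv:1708.07369.

\bibitem{Als}
B.~Alspach, The wonderful Walecki construction, \emph{Bull. Inst. Combin.
Appl.} 52 (2008), 7--20.

\bibitem{AMS}
A.~Assaf, E.~Mendelsohn and D.~R. Stinson, On resolvable coverings of pairs by
triples, \emph{Utilitas Math.} 32 (1987), 67--74.

\bibitem{BG}
A.~Bialostocki and A.~Gy\'arf\'as, Replacing the host $K_n$ by $n$-chromatic
graphs in Ramsey-type results, preprint, 2015.

\bibitem{Bor}
O.~V. Borodin, Criterion of chromaticity of a degree prescription (in
Russian), \emph{Abstracts of IV All-Union Conf. on Theoretical Cybernetics},
Novosibirsk, 1977, 127--128.

\bibitem{BK}
O.~V. Borodin and A.~V. Kostochka, On an upper bound of a graph's chromatic
number, depending on the graph's degree and density, \emph{J. Combin. Theory
Ser. B} 23 (1977), 247--250.

\bibitem{Chen}
L.~Chen, The Borodin--Kostochka inequality from degree 750, arXiv:2611.05423.

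\bibitem{Beyond}
D.~W. Cranston and L.~Rabern, Brooks' theorem and beyond, \emph{J. Graph
Theory} 80 (2015), 199--225.

\bibitem{CR}
D.~W. Cranston and L.~Rabern, Graphs with $\chi=\Delta$ have big cliques,
\emph{SIAM J. Discrete Math.} 29 (2015), 1792--1814.

\bibitem{ERT}
P.~Erd\H{o}s, A.~L. Rubin and H.~Taylor, Choosability in graphs, \emph{Congr.
Numer.} 26 (1980), 125--157.

\bibitem{Gal}
T.~Gallai, Kritische Graphen I, \emph{Publ. Math. Inst. Hungar. Acad. Sci.} 8
(1963), 165--192.

\bibitem{Gar}
P.~Garrison, Good graph hunting, preprint, 2015.

\bibitem{LSWZ}
F.~Liu, S.~Sun, Y.~Wang and J.~Zeng, On the Borodin--Kostochka conjecture for
graphs with large maximum degree, arXiv:2603.16670.

\bibitem{MR}
M.~Molloy and B.~Reed, Colouring graphs when the number of colours is almost
the maximum degree, \emph{J. Combin. Theory Ser. B} 109 (2014), 134--195.

\bibitem{Moz}
N.~N. Mozhan, Chromatic number of graphs with a density that does not exceed
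two-thirds of the maximal degree (in Russian), \emph{Metody Diskret. Analiz.}
39 (1983), 52--65.

\bibitem{RCW}
D.~K. Ray-Chaudhuri and R.~M. Wilson, Solution of Kirkman's schoolgirl
problem, \emph{Proc. Sympos. Pure Math.} 19 (1971), 187--203.

\bibitem{Reed}
B.~Reed, A strengthening of Brooks' theorem, \emph{J. Combin. Theory Ser. B}
76 (1999), 136--149.

\end{thebibliography}

\end{document}
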